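\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title[Branching to regular subalgebras]
{A path rule for branching to regular subalgebras of Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetrizable Kac-Moody algebra whose Cartan matrix has no entry equal to $-1$. We give a
cancellation-free rule for restricting an integrable highest weight module to an arbitrary regular
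subalgebra. It counts Lakshmibai-Seshadri paths after they have been made to rebound inside a moving Weyl
chamber, and one set of trajectories serves for all regular subalgebras at once. The rule extends to tensor
products with highest weight modules of the subalgebra, and to certain subalgebras for an arbitrary
symmetrizable matrix. For affine $\liesl_2$ it covers the winding subalgebras of every degree and the tensor
products of admissible with integrable modules, at every level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Once the weight multiplicities of a module are known, Weyl's formula decomposes it over any reductive
subalgebra containing the Cartan subalgebra. The answer is an alternating sum over the Weyl group of the
subalgebra, which conceals even the fact that it is non-negative. One would prefer to count something.
Littelmann \cite{L1, L2} achieved this for Levi subalgebras and for tensor products, over any symmetrizable
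Kac-Moody algebra $\lieg$. The multiplicities are numbers of Lakshmibai-Seshadri paths that stay in the
appropriate dominant chamber.

\subsection{}
Levi subalgebras are only a small part of the {\it regular} subalgebras, those generated by the Cartan
subalgebra and a symmetric set of real root spaces. These are described by Dynkin's $\pi$-systems, see
\cite{Na, CRRRV, HKV}. In infinite dimension they are plentiful. Thus Feingold and Nicolai \cite{FN} found
indefinite Kac-Moody algebras of arbitrarily large rank inside hyperbolic ones. In the affine case there are
the winding subalgebras, obtained by replacing the loop variable by one of its powers. Kac and Wakimoto
\cite{KW2} related their branching functions to tensor products with modules of fractional level.

\subsection{}
The problem is to find a rule like Littelmann's for these subalgebras. His argument does not apply, because
the paths which meet a wall are cancelled by root operators and these exist only for the simple roots of
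$\lieg$.

Outside the Levi case there are some positive rules in finite type, for example the path rule of Schumann and
Torres \cite{ST} for $\mathfrak{sp}_{2n}\subset\liesl_{2n}$ and the polyhedral rules of Fei \cite{F} for a
list of particular pairs. For affine $\liesl_2$ at level one there are the paths of Forrester and Baxter
\cite{FB}, and at higher level fermionic formulae for families of coset characters \cite{BMSW}. Closest to our
problem is the work of Nguyen Duc. He studied the components which occur for the winding subalgebras in rank
two \cite{N1}, and gave formulae of Brauer and Steinberg type for the multiplicities in all affine types,
using Lakshmibai-Seshadri paths \cite{N2}. We know of no earlier cancellation-free rule for general regular
subalgebras of a Kac-Moody algebra of indefinite type.

\subsection{}
Here we solve the problem for every symmetrizable Cartan matrix with no entry equal to $-1$. The rank is
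arbitrary. Examples are affine $\liesl_2$, the symmetric hyperbolic matrices of rank two and the hyperbolic
matrix of rank three with all off-diagonal entries $-2$.

The construction is as follows. Run a Lakshmibai-Seshadri path from the origin, and regard the fundamental
chamber as the current chamber. When the path gets one unit beyond a wall of the current chamber, reflect the
rest of the path and replace the chamber by its neighbour across that wall. The endpoints of the resulting
trajectories still give the character of the module (Corollary \ref{conservation}). For {\it every}
$\pi$-system $\Sigma$ of positive real roots, the components of the restriction are counted by the
trajectories along which all the coroots of $\Sigma$ remain $>-1$ (Theorem \ref{branching}).

This is deduced from a rule for the tensor product with a highest weight module of the subalgebra (Theorem
\ref{tensor}), which contains Littelmann's Littlewood-Richardson rule. Both theorems hold for any
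symmetrizable matrix, provided the roots of $\Sigma$ are obtained from simple roots by reflections at what we
call thick nodes (\ref{thick}). Affine $\liesl_2$ is treated in section \ref{affine}.

\subsection{}
Two facts are needed. One is a symmetry of the set of continuations of a given initial piece of a path
(Proposition \ref{tails}). It is proved by Littelmann's method in \cite[Section 4]{L2}. The other is that a
distant wall cannot be reached before the walls in front of it (Lemma \ref{separation}). Together they allow
one to move the chamber so that a wall of the subalgebra is simple at the moment it is needed. The final
cancellation is then the reflection principle, as in \cite{GZ, L2}. Seen from the moving chamber, our
transformation is a discrete relative of the Pitman transform \cite{BBO}. A rule which varies with the region
occupied by the path already occurs in \cite{FB}.

\subsection{}
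We do not settle the problem for all Cartan matrices. In particular the winding subalgebras of the other
affine algebras are not covered. The construction really needs a hypothesis, as the example in \ref{failure}
shows.

\section{Preliminaries}

\subsection{Kac-Moody algebras}

\subsubsection{}
Our reference is \cite{K}. The base field is $\bbC$ and $0\in\bbN$. Let $A=(a_{ij})_{i,j\in I}$ be a
symmetrizable generalized Cartan matrix with $I$ finite, $\lieg$ its Kac-Moody algebra and $\lieh$ the Cartan
subalgebra. The simple roots $\Pi=\{\alpha_i\}$ and the simple coroots $\alpha_i^\vee$ are linearly independent
families, with $\alpha_i^\vee(\alpha_j)=a_{ij}$. We abbreviate
$$x_i:=\alpha_i^\vee(x),\qquad x\in\lieh^*.$$
Set $Q=\bbZ\Pi$ and $Q^+=\bbN\Pi$. Let $P$ be the set of integral weights and $W=\langle s_i\rangle$ the Weyl
group. Denote by $\Delta^+$ the set of positive {\it real} roots. A real root $\beta$ has a coroot
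$\beta^\vee$, a reflection $s_\beta$ and an $\liesl_2$-triple $(e_\beta,\beta^\vee,f_\beta)$.

\subsubsection{}\label{cone}
Throughout, $\lambda$ is a fixed dominant integral weight and $L(\lambda)$ is the simple $\lieg$-module of
highest weight $\lambda$. Let $X$ be the set of finite linear combinations of elements of $W\lambda$ with
non-negative real coefficients. It is a $W$-stable convex cone. If $x\in X$ is such a combination and $c$ is
the sum of its coefficients, then
\begin{equation}\label{bounded}
Wx\subset c\lambda-\sum_{i\in I}\bbR_{\geq0}\,\alpha_i .
\end{equation}

\subsection{Regular subalgebras}

\subsubsection{}
Call $\Sigma\subset\Delta^+$ {\it obtuse} if $\beta^\vee(\beta')\leq0$ for all distinct
$\beta,\beta'\in\Sigma$. Call it a {\it $\pi$-system} if no difference of two distinct elements of $\Sigma$ is
a root of $\lieg$. A $\pi$-system is obtuse, by $\liesl_2$ theory. In that case we write $\lieg_\Sigma$ for the
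subalgebra generated by $\lieh$ and the $e_\beta, f_\beta$ with $\beta\in\Sigma$. Every regular subalgebra has
this form, with $\Sigma$ possibly infinite \cite{HKV}, though we shall not use this. We do not assume that
$\Sigma$ is linearly independent.

\subsubsection{}\label{star}
Let $\Sigma$ be finite and obtuse. Then $A_\Sigma=(\beta^\vee(\beta'))$ is a symmetrizable generalized Cartan
matrix. Let $W_\Sigma$ be its Weyl group, with generators $r_\beta$ and sign character $\sgn$. For a family
$m=(m_\beta)_{\beta\in\Sigma}$ of integers put
$$r_\beta*\kappa=\kappa-(\beta^\vee(\kappa)+m_\beta)\beta,\qquad \kappa\in\lieh^*.$$

This defines an action of $W_\Sigma$. Indeed, take a realization of $A_\Sigma$ and in it a weight
$\tilde\kappa$ whose values on the simple coroots are the $\beta^\vee(\kappa)+m_\beta$. Let $p$ be the linear
map sending the simple roots of $A_\Sigma$ to the corresponding elements of $\Sigma$. Then
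$\tilde\kappa+z\mapsto\kappa+p(z)$ intertwines $r_\beta$ with $r_\beta*{}$, so every relation of $W_\Sigma$
fixes $\kappa$. For $m=0$ one obtains a linear action, through $W$, and in general $v*\kappa=v*0+v\kappa$.

Suppose that $\kappa\in P$ and that $\beta^\vee(\kappa)+m_\beta>0$ for all $\beta\in\Sigma$. Then
$\tilde\kappa$ is regular, dominant and integral. Hence $\kappa-v*\kappa$ lies in $Q^+$ and its height is at
least the length of $v$. Thus we may form the series
$$N_m(\kappa)=\sum_{v\in W_\Sigma}\sgn(v)\,e^{v*\kappa}.$$
Write $N_{\bf 1}$ for $N_m$ when all the $m_\beta$ equal $1$.

\subsubsection{}\label{modules}
Let $\Sigma$ be a finite $\pi$-system. Since $[e_\beta,f_{\beta'}]=0$ for $\beta\neq\beta'$, the algebra
$\lieg_\Sigma$ has a triangular decomposition. So it has a simple highest weight module $L_\Sigma(\mu)$ for
each $\mu\in\lieh^*$. Call $\mu$ {\it $\Sigma$-dominant} if $\beta^\vee(\mu)\in\bbN$ for all $\beta\in\Sigma$.

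\begin{lemma}
Let $\mu$ be $\Sigma$-dominant and put $m_\beta=\beta^\vee(\mu)+1$.
\begin{enumerate}
\item The $\lieg_\Sigma$-module $L_\Sigma(\mu)\otimes L(\lambda)$ is a direct sum of modules $L_\Sigma(\nu)$
with $\nu$ $\Sigma$-dominant. The multiplicities are determined by its character.
\item If $\kappa\in P$ and $\mu+\kappa$ is $\Sigma$-dominant, then
$\ch L_\Sigma(\mu+\kappa)=e^\mu N_m(\kappa)/N_{\bf 1}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $e_\beta,f_\beta$ are locally ad-nilpotent and so satisfy the Serre relations of $A_\Sigma$. By the
Gabber-Kac theorem \cite[Theorem 9.11]{K} they define a homomorphism to $\lieg_\Sigma$ from the derived
Kac-Moody algebra $\lieg'(A_\Sigma)$.

We use \cite[Theorem 10.7]{K}. It concerns a $\lieg'(A_\Sigma)$-module on which the $f_\beta$ are locally
nilpotent and in which each vector is killed by all sufficiently long products of the $e_\beta$. Such a module
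is a direct sum of simple integrable highest weight modules.

The highest weight vector of $L_\Sigma(\mu)$ is killed by $f_\beta^{m_\beta}$. Hence the theorem applies to
$L_\Sigma(\mu)$ and to $L_\Sigma(\mu)\otimes L(\lambda)$. In either module, choose a basis of $\lieh$-weight
vectors for the common kernel of the $e_\beta$. These vectors generate simple $\lieg'(A_\Sigma)$-submodules,
which are $\lieh$-stable and whose direct sum is the whole module. The weight spaces are finite dimensional and
the weights are bounded above, so (1) follows. Statement (2) is the image under $p$ of the Weyl-Kac formula
\cite[Theorem 10.4]{K} for $A_\Sigma$.
\end{proof}

\subsection{Lakshmibai-Seshadri paths}

\subsubsection{}\label{covers}
We follow \cite[Section 4]{L2}. Order $W\lambda$ by the transitive closure of the relations
$\kappa>s_\beta\kappa$, where $\beta\in\Delta^+$ and $\beta^\vee(\kappa)<0$. Then $\kappa>\kappa'$ implies
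$\kappa'-\kappa\in Q^+$. Hence only finitely many elements lie below a given one, and $\kappa$ covers
$s_i\kappa$ whenever $\kappa_i<0$. The following is \cite[Lemma 4.1]{L2} in the case of a cover.

\begin{lemma}
Suppose that $\kappa$ covers $\kappa'$ and let $i\in I$.
\begin{enumerate}
\item If $\kappa_i<0\leq\kappa'_i$, or if $\kappa_i\leq0<\kappa'_i$, then $\kappa'=s_i\kappa$.
\item If $\kappa_i\kappa_i'>0$, then $s_i\kappa$ covers $s_i\kappa'$.
\end{enumerate}
\end{lemma}

\subsubsection{}\label{LS}
Let $0<u<1$. Call a cover $\kappa>s_\beta\kappa$ a {\it $u$-cover} if $u\beta^\vee(\kappa)\in\bbZ$. Write
$\kappa\succeq_u\kappa'$ if there is a descending chain of $u$-covers, possibly empty, from $\kappa$ to
$\kappa'$. This relation is transitive and implies that $u(\kappa-\kappa')\in Q$.

Let $\pi:[0,1]\rightarrow\lieh^*$ be continuous and piecewise linear, with $\pi(0)=0$. Denote its left and
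right derivatives by $\pi_-(t)$ and $\pi_+(t)$. One calls $\pi$ a {\it Lakshmibai-Seshadri path} of shape
$\lambda$ if these derivatives lie in $W\lambda$ and
$$\pi_-(u)\succeq_u\pi_+(u)\quad\mbox{for all } 0<u<1.$$
Let $\bbB$ be the set of these paths. For $\pi\in\bbB$ the function $\pi(t)-t\pi_-(t)$ vanishes near $0$, is
piecewise constant and jumps by elements of $Q$. Thus
\begin{equation}\label{integrality}
\pi(t)-t\pi_{\pm}(t)\in Q .
\end{equation}
In particular $\pi(1)\in P$. Littelmann's character formula \cite{L1, L2} states that
\begin{equation}\label{char}
\ch L(\lambda)=\sum_{\pi\in\bbB}e^{\pi(1)} .
\end{equation}

\subsubsection{}\label{classes}
Only finitely many paths in $\bbB$ have a given initial direction. Indeed, finitely many covers are then
available, and each of them is a $u$-cover for only finitely many $u$. Hence, for $\pi\in\bbB$ and $0<t\leq1$,
the set
$$\bbB(\pi,t)=\{\sigma\in\bbB\,|\,\sigma=\pi \mbox{ on } [0,t]\}$$
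is finite.

\section{Thick nodes}

\subsection{An inequality in rank two}

\subsubsection{}\label{thick}
{\bf Definition.} Call $k\in I$ {\it thick} if every $j\neq k$ with $a_{kj}\neq0$ satisfies
$$a_{kj}\leq-2\qquad\mbox{and}\qquad a_{kj}a_{jk}\geq4 .$$
Let $I_0$ be the set of thick nodes. Put
$$W_0=\langle s_k\,|\,k\in I_0\rangle,\qquad \Delta_0^+=W_0\Pi\cap\Delta^+ .$$
Always $\Pi\subset\Delta_0^+$. If no entry of $A$ equals $-1$, then $I_0=I$ and $\Delta_0^+=\Delta^+$.

\subsubsection{}\label{ranktwo}
\begin{lemma}
Let $k\in I_0$ and $j\neq k$ satisfy $a_{kj}\neq0$. If $x\in X$ and $x_j<0$, then $x_k>-x_j$.
\end{lemma}

\begin{proof}
Put $a=-a_{kj}$, $b=-a_{jk}$ and $c=-x_j>0$. As $a\geq2$, it suffices to exclude that $x_k\leq ac/2$.

Suppose this holds and set $d=ac-x_k$, so that $d\geq ac/2$. Then $x':=s_ks_jx$ equals
$x+c\alpha_j+d\alpha_k$. Moreover $x'_k=d$ and $x'_j=-c'$, where $c'=bd-c$. Since $ab\geq4$,
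$$c'\geq abc/2-c\geq c,\qquad ac'/2=abd/2-ac/2\geq2d-d=x_k'.$$
So $x'$ satisfies the same assumptions as $x$, with $c'\geq c$. Iterating, we find that
$(s_ks_j)^nx-x\in nc\,\alpha_j+\bbR_{\geq0}\alpha_j+\bbR_{\geq0}\alpha_k$ for all $n\in\bbN$. This contradicts
(\ref{bounded}).
\end{proof}

\subsection{Distant walls}

\subsubsection{}\label{descent}
\begin{lemma}
If $\gamma\in\Delta_0^+$ is not simple, then $\gamma^\vee(\alpha_k)>0$ for some $k\in I_0$.
\end{lemma}

\begin{proof}
Write $\gamma=w\alpha_j$ with $w\in W_0$. If $j\in I_0$, then $\gamma$ is a non-negative combination of the
$\alpha_k$ with $k\in I_0$, and the claim follows from $\gamma^\vee(\gamma)=2$. If $j\notin I_0$, then
$\alpha_j^\vee(\alpha_k)\leq0$ for all $k\in I_0$. A $W_0$-orbit has at most one element with this property
\cite[Proposition 3.12]{K}, and $\gamma^\vee\neq\alpha_j^\vee$.
\end{proof}

\subsubsection{}\label{separation}
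\begin{lemma}
Let $\gamma\in\Delta_0^+$, $k\in I_0$ and $x\in X$. Suppose that $\gamma\neq\alpha_k$ and $\gamma^\vee(x)<0$.
\begin{enumerate}
\item If $\gamma^\vee(\alpha_k)>0$, then $x_k<\gamma^\vee(x)$.
\item If $\gamma^\vee(\alpha_k)<0$, then $x_k>-\gamma^\vee(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the height of $\gamma^\vee$, for all $k$ and $x$ simultaneously. If $\gamma$ is simple,
then (1) is vacuous and (2) is Lemma \ref{ranktwo}. Assume that $\gamma$ is not simple.

In case (1), the root $s_k\gamma$ lies in $\Delta_0^+$. Its coroot has smaller height and is negative on
$\alpha_k$. Applying (2) to $s_k\gamma$ and $s_kx$ gives $-x_k>-\gamma^\vee(x)$, as required.

In case (2), Lemma \ref{descent} provides $j\in I_0$ with $\gamma^\vee(\alpha_j)>0$, and then $j\neq k$. If
$a_{kj}=0$, apply (2) to $s_j\gamma$ and $s_jx$, noting that $s_j$ fixes $\alpha_k$ and $\alpha_k^\vee$.
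Otherwise use (1), which has just been proved for $\gamma$. It gives $x_j<\gamma^\vee(x)<0$, and Lemma
\ref{ranktwo} yields $x_k>-x_j>-\gamma^\vee(x)$.
\end{proof}

\section{Continuations of a Lakshmibai-Seshadri path}
Thickness plays no role in this section, in which $i\in I$ is fixed.

\subsection{Reflecting chains}

\subsubsection{}\label{chains}
For $\kappa\in W\lambda$ write $\{\kappa,s_i\kappa\}=\{\kappa\up,\kappa\dn\}$, where
$\alpha_i^\vee(\kappa\up)\geq0\geq\alpha_i^\vee(\kappa\dn)$. The next lemma is a convenient form of
\cite[Lemma 4.3]{L2}.

\begin{lemma}
Suppose that $\kappa\succeq_u\kappa'$.
\begin{enumerate}
\item If $u\kappa_i\in\bbZ$, then
$$\kappa\dn\succeq_u\kappa\up,\qquad(\kappa')\dn\succeq_u(\kappa')\up,\qquad
\kappa\up\succeq_u(\kappa')\up,\qquad\kappa\dn\succeq_u(\kappa')\dn.$$
\item If $u\kappa_i\notin\bbZ$, then $\kappa_i$ and $\kappa_i'$ are non-zero, and $\kappa_i<0<\kappa_i'$ is
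impossible. If moreover they have the same sign, then $s_i\kappa\succeq_us_i\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chain of $u$-covers from $\kappa$ to $\kappa'$. As $\nu$ runs through the chain, the numbers $u\nu_i$
are congruent modulo $\bbZ$. Also, if $\nu>\nu'$ is a $u$-cover with $\nu_i\nu_i'>0$, then so is
$s_i\nu>s_i\nu'$. This follows from Lemma \ref{covers} (2) and the equality
$(s_i\beta)^\vee(s_i\nu)=\beta^\vee(\nu)$.

Consider (1). Every $u\nu_i$ is an integer, so $\nu\dn\succeq_u\nu\up$ all along the chain. It is enough to
prove the last two relations for a single $u$-cover $\nu>\nu'$. If $\nu_i\nu_i'>0$, we have just done so. If
$\nu_i\geq0\geq\nu'_i$, they follow from
$$\nu\dn\succeq_u\nu\up=\nu\succeq_u\nu'=(\nu')\dn\succeq_u(\nu')\up .$$
In the remaining cases $\nu'=s_i\nu$ by Lemma \ref{covers} (1), and both relations are equalities.

Consider (2). No $u\nu_i$ is an integer. Thus no $\nu_i$ vanishes and no step of the chain has the form
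$\nu>s_i\nu$. By Lemma \ref{covers} (1) the sign of $\nu_i$ never changes from negative to positive. If the
two ends have the same sign, then the sign is constant and the whole chain can be reflected.
\end{proof}

\subsubsection{}\label{minima}
Let $\sigma\in\bbB$ and $h=\alpha_i^\vee\circ\sigma$. By (\ref{integrality}), part (1) of the lemma applies to
$\sigma_-(u)\succeq_u\sigma_+(u)$ when $h(u)\in\bbZ$, and part (2) applies otherwise. So where $h$ is not an
integer, its slopes are non-zero and cannot change from negative to positive. In particular, if $h$ is integral
at both ends of an interval, then its minimum on that interval is an integer.

\subsection{The symmetry}

\subsubsection{}\label{tails}
Call $t$, with $0<t\leq1$, an {\it $i$-crossing} of $\pi\in\bbB$ if $\alpha_i^\vee(\pi(t))\in\bbZ$ and
$\alpha_i^\vee(\pi_-(t))<0$. A path has finitely many $i$-crossings. We stress that $\alpha_i^\vee\circ\pi$
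may well have taken smaller values before $t$.

\begin{proposition}
If $t$ is an $i$-crossing of $\pi$, then the multiset
$$\{\sigma(1)-\sigma(t)\,|\,\sigma\in\bbB(\pi,t)\}$$
is stable under $s_i$.
\end{proposition}

\begin{proof}
We show that the root operators, applied only to the part of the path after time $t$, preserve $\bbB(\pi,t)$.
To {\it reflect} a path on an interval means to apply $s_i$ to its derivative there, leaving the derivative
unchanged elsewhere. Take $\sigma\in\bbB(\pi,t)$, put $h=\alpha_i^\vee\circ\sigma$ and let $n$ be the minimum
of $h$ on $[t,1]$. By \ref{minima}, $n$ is an integer. At a time $u$ under consideration we write
$\kappa=\sigma_-(u)$ and $\kappa'=\sigma_+(u)$.

Suppose that $h(1)>n$. Let $u_0\geq t$ be the last time at which $h=n$, and let $u_1$ be the first later time
at which $h=n+1$. Between them $n<h<n+1$ and the last slope is positive, so all the slopes there are positive
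by \ref{minima}. Let $f\sigma$ be obtained by reflecting $\sigma$ on $[u_0,u_1]$. We check the condition of
\ref{LS} by means of Lemma \ref{chains}.
\begin{itemize}
\item At $u=u_0$ one has $\kappa_i\leq0$. This follows from the minimality of $n$ if $u_0>t$, and from the
hypothesis if $u_0=t$. Hence $\kappa=\kappa\dn\succeq_u(\kappa')\dn=s_i\kappa'$.
\item For $u_0<u<u_1$, part (2) of the lemma gives $s_i\kappa\succeq_us_i\kappa'$.
\item At $u=u_1$, if $u_1<1$, one has $s_i\kappa=\kappa\dn\succeq_u\kappa\up=\kappa\succeq_u\kappa'$.
\end{itemize}
Thus $f\sigma\in\bbB(\pi,t)$, and $(f\sigma)(1)=\sigma(1)-\alpha_i$.

Suppose that $h(t)>n$. Now let $u_1>t$ be the first time at which $h=n$, and let $u_0\geq t$ be the last
earlier time at which $h=n+1$. Between them the first slope is negative, hence all are. Let $e\sigma$ be
obtained by reflecting $\sigma$ on $[u_0,u_1]$.
\begin{itemize}
\item At $u=u_0$ one has $\kappa\succeq_u\kappa'=(\kappa')\dn\succeq_u(\kappa')\up=s_i\kappa'$.
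\item For $u_0<u<u_1$, part (2) of the lemma applies as before.
\item At $u=u_1$, if $u_1<1$, one has $\kappa'_i\geq0$. Hence
$s_i\kappa=\kappa\up\succeq_u(\kappa')\up=\kappa'$.
\end{itemize}
Thus $e\sigma\in\bbB(\pi,t)$, and $(e\sigma)(1)=\sigma(1)+\alpha_i$.

By \ref{minima}, $h\geq n+1$ on $[u_1,1]$ in the first construction, and on $[t,u_0]$ in the second. It follows
that $e$ is defined on $f\sigma$ and reflects the same interval as $f$ did, and similarly with $e$ and $f$
interchanged. So $e$ and $f$ are mutually inverse partial maps, and the finite set $\bbB(\pi,t)$ is a disjoint
union of strings $\sigma,f\sigma,\dots,f^d\sigma$.

At the top of a string $h(t)=n$, and at the bottom $h(1)=n$. Each application of $f$ lowers $n$ by $1$ and
$h(1)$ by $2$. Hence $d=\alpha_i^\vee(y)$, where $y=\sigma(1)-\sigma(t)$. The string therefore contributes
$y,y-\alpha_i,\dots,s_iy$, and this list is stable under $s_i$.
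\end{proof}

\section{The billiard transform}
In this section $\Sigma$ is a finite obtuse subset of $\Delta_0^+$, possibly empty.

\subsection{Trajectories}

\subsubsection{}
A {\it frame} is an element $w\in W_0$ such that $w^{-1}\Sigma\subset\Delta^+$. For instance $1$ is a frame. A
node $k$ is {\it open} for the frame $w$ if $k\in I_0$ and $w\alpha_k\notin\Sigma$.

\subsubsection{}\label{billiard}
{\bf Definition.} Let $\pi\in\bbB$. We construct its {\it trajectory} $\eta=\eta_\pi^\Sigma$, starting from
$t_0=0$, $w_0=1$ and $\eta(0)=0$. Suppose that $\eta$ is known on $[0,t_l]$ and that $w_l$ is a frame with
\begin{equation}\label{inside}
(w_l\alpha_k)^\vee(\eta(t_l))>-1\quad\mbox{for all $k$ open for $w_l$.}
\end{equation}
For $t\geq t_l$ put
$$\eta(t)=\eta(t_l)+w_l(\pi(t)-\pi(t_l)),$$
up to the first time $t_{l+1}\leq1$ at which the set
$$J=\{k \mbox{ open for } w_l\,|\,(w_l\alpha_k)^\vee(\eta(t_{l+1}))=-1\}$$
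is non-empty. If there is no such time, use the formula up to $t=1$ and stop. Otherwise we say that $\pi$
{\it rebounds} at $t_{l+1}$, and we continue with
$$w_{l+1}=w_l\prod_{k\in J}s_k .$$

\subsubsection{}\label{welldefined}
\begin{lemma}
The construction is well defined and stops after finitely many rebounds. More precisely:
\begin{enumerate}
\item One has $a_{jk}=0$ for distinct $j,k\in J$.
\item The element $w_{l+1}$ is a frame, and (\ref{inside}) holds with $l+1$ in place of $l$.
\item While $w_l$ is in use, $w_l^{-1}\eta(t)-\pi(t)$ is a constant element of $Q$.
\item The time $t_{l+1}$ is a $k$-crossing of $\pi$ for every $k\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of $\eta$ lie in $W\lambda$, so $\eta$ takes its values in $X$. Put $x=w_l^{-1}\eta(t_{l+1})$.
Then $x\in X$ and $x_k=-1$ for $k\in J$, so (1) follows from Lemma \ref{ranktwo}.

Thus $s_J:=\prod_{k\in J}s_k$ is a product of commuting reflections. The only positive roots that it makes
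negative are the $\alpha_k$ with $k\in J$, and these are not in $w_l^{-1}\Sigma$. Hence $w_{l+1}$ is a frame.
Put
$$x':=w_{l+1}^{-1}\eta(t_{l+1})=s_Jx=x+\sum_{k\in J}\alpha_k .$$
This formula gives (3), by induction on $l$.

Let $j$ be open for $w_{l+1}$. We must show that $x'_j>-1$.
\begin{itemize}
\item If $j\in J$, then $x'_j=1$.
\item If $j\notin J$ and $a_{kj}=0$ for all $k\in J$, then $w_{l+1}\alpha_j=w_l\alpha_j$. So $j$ is open for
$w_l$ and $x'_j=x_j>-1$.
\item If $j\notin J$ and $a_{kj}\neq0$ for some $k\in J$, apply Lemma \ref{ranktwo} to $x'$. Either
$x_j'\geq0$, or $-x'_j<x'_k=1$.
\end{itemize}
This proves (2).

By (\ref{inside}) and continuity, $t_{l+1}>t_l$. For $k\in J$ the function
$\alpha_k^\vee(w_l^{-1}\eta(t))$ arrives at $-1$ from above at time $t_{l+1}$. By (3) it differs from
$\alpha_k^\vee(\pi(t))$ by an integer constant, whence (4). As $\pi$ has finitely many crossings, the
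construction stops.
\end{proof}

\subsubsection{}\label{past}
For $0<t\leq1$, let $w_\pi^-(t)$ be the frame in use just before $t$. Let $w_\pi^+(t)$ be the frame after the
rebound at $t$ if there is one, and put $w_\pi^+(t)=w_\pi^-(t)$ otherwise. These two frames, and the restriction
of $\eta_\pi^\Sigma$ to $[0,t]$, depend only on the restriction of $\pi$ to $[0,t]$. By Lemma
\ref{welldefined} (3) one has $\eta_\pi^\Sigma(1)\in P$. We omit the superscript $\Sigma$ when it is
understood.

\subsection{Conservation of the character}

\subsubsection{}\label{local}
For $\sigma\in\bbB$ and $0<u\leq1$ set
$$z_u^{\pm}(\sigma)=\eta_\sigma(u)+w^{\pm}_\sigma(u)(\sigma(1)-\sigma(u)).$$
Thus $z_u^-(\sigma)$ is the point at which the trajectory would end if all rebounds at times $\geq u$ were
suppressed.

\begin{lemma}
Let $\pi\in\bbB$ and $0<t\leq1$. As $\sigma$ runs through $\bbB(\pi,t)$, the points $\eta_\sigma(1)$ and the
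points $z_t^-(\sigma)$ form the same multiset.
\end{lemma}

\begin{proof}
Let $u_1<\dots<u_r$ be the times $\geq t$ at which some path of $\bbB(\pi,t)$ rebounds. If there are none, the
assertion is clear. Otherwise every $\sigma\in\bbB(\pi,t)$ satisfies
$$z_t^-(\sigma)=z^-_{u_1}(\sigma),\qquad z^+_{u_l}(\sigma)=z^-_{u_{l+1}}(\sigma),\qquad
z^+_{u_r}(\sigma)=\eta_\sigma(1).$$
So it is enough to compare the multisets of values of $z_u^-$ and $z_u^+$, for $u=u_l$.

The set $\bbB(\pi,t)$ is a disjoint union of sets $\bbB(\sigma,u)$. On each of them the point $\eta(u)$ and the
frames $w^\pm(u)$ are constant. Moreover $w^+(u)=w^-(u)s_J$, where $J$ is possibly empty and $u$ is a
$k$-crossing for all $k\in J$. By Proposition \ref{tails}, the multiset of increments from time $u$ to time $1$
is stable under each of these $s_k$, hence under $s_J$.
\end{proof}

\subsubsection{}\label{conservation}
\begin{corollary}
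One has $\ch L(\lambda)=\sum_{\pi\in\bbB}e^{\eta^\Sigma_\pi(1)}$.
\end{corollary}

\begin{proof}
Consider the finitely many paths with a given initial direction, and choose $t>0$ earlier than all their bends
and rebounds. These paths form a single set $\bbB(\pi,t)$, on which $z_t^-(\sigma)=\sigma(1)$. Apply Lemma
\ref{local}, sum over the initial directions and use (\ref{char}).
\end{proof}

\section{The branching rule}

\subsection{The cancellation}
Let $\Sigma\subset\Delta_0^+$ be finite and obtuse, and let $m=(m_\beta)_{\beta\in\Sigma}$ be a family of
positive integers. Recall the notation of \ref{star}.

\subsubsection{}\label{contact}
Let $\bbB^{\Sigma,m}$ be the set of $\pi\in\bbB$ such that
$$\beta^\vee(\eta_\pi^\Sigma(t))>-m_\beta\quad\mbox{for all $\beta\in\Sigma$ and all $t\in[0,1]$.}$$
For any other $\pi\in\bbB$, let $t(\pi)>0$ be the first time at which one of these inequalities fails.

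\begin{lemma}
Let $\pi\in\bbB\setminus\bbB^{\Sigma,m}$. Put $t=t(\pi)$ and $w=w_\pi^-(t)$, and choose $\beta\in\Sigma$ with
$\beta^\vee(\eta_\pi(t))=-m_\beta$. Then $w^{-1}\beta$ is a simple root $\alpha_i$, and $t$ is an $i$-crossing
of $\pi$.
\end{lemma}

\begin{proof}
Put $\gamma=w^{-1}\beta\in\Delta_0^+$ and $x=w^{-1}\eta_\pi(t)\in X$. Then $\gamma^\vee(x)=-m_\beta\leq-1$. By
construction, $x_k\geq-1$ for every $k$ which is open for $w$.

Suppose that $\gamma$ is not simple. By Lemma \ref{descent} there is $k\in I_0$ with
$\beta^\vee(w\alpha_k)=\gamma^\vee(\alpha_k)>0$. Since $\Sigma$ is obtuse and $w\alpha_k\neq\beta$, the root
$w\alpha_k$ is not in $\Sigma$. So $k$ is open for $w$. Yet Lemma \ref{separation} (1) gives
$x_k<\gamma^\vee(x)\leq-1$, a contradiction.

Hence $\gamma=\alpha_i$ for some $i\in I$. Just before time $t$, the functions $\beta^\vee\circ\eta_\pi$ and
$\alpha_i^\vee\circ\pi$ differ by an integer constant, by Lemma \ref{welldefined} (3). The former arrives at
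$-m_\beta$ from above, so $t$ is an $i$-crossing.
\end{proof}

\subsubsection{}\label{identity}
\begin{proposition}
One has
$$N_m(0)\,\ch L(\lambda)=\sum_{\pi\in\bbB^{\Sigma,m}}N_m(\eta_\pi^\Sigma(1)).$$
\end{proposition}

\begin{proof}
Use Corollary \ref{conservation}, the $W$-invariance of $\ch L(\lambda)$ and the formula
$v*\kappa=v*0+v\kappa$. They give
\begin{equation}\label{double}
N_m(0)\,\ch L(\lambda)=\sum_{v\in W_\Sigma}\ \sum_{\pi\in\bbB}\sgn(v)\,e^{v*\eta_\pi(1)} .
\end{equation}
For fixed $v$ the exponents are the weights of $L(\lambda)$ translated by $v*0$. By \ref{star}, each exponent
therefore occurs only finitely often in the double sum, which may be rearranged freely.

Let $\pi\notin\bbB^{\Sigma,m}$ and take $t,w,\beta,i$ as in Lemma \ref{contact}. By \ref{past}, every
$\sigma\in\bbB(\pi,t)$ lies outside $\bbB^{\Sigma,m}$ and has $t(\sigma)=t$. So the complement of
$\bbB^{\Sigma,m}$ is a disjoint union of finite sets of the form $\bbB(\pi,t(\pi))$. By Lemma \ref{local}, the
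endpoints $\eta_\sigma(1)$ for $\sigma\in\bbB(\pi,t)$ form the multiset
$$S=\{\eta_\pi(t)+wy\,|\,y\in Y\},\qquad Y=\{\sigma(1)-\sigma(t)\,|\,\sigma\in\bbB(\pi,t)\}.$$
Since $\beta^\vee(\eta_\pi(t))=-m_\beta$ and $\beta=w\alpha_i$, one has
$$r_\beta*(\eta_\pi(t)+wy)=\eta_\pi(t)+s_\beta wy=\eta_\pi(t)+ws_iy .$$
Now $Y$ is stable under $s_i$ by Proposition \ref{tails}, so $r_\beta*S=S$. Replacing $v$ by $vr_\beta$ shows
that the contribution of $\bbB(\pi,t)$ to (\ref{double}) equals its own negative. Only the paths of
$\bbB^{\Sigma,m}$ remain.
\end{proof}

\subsection{The main theorems}
Recall that the hypothesis $\Sigma\subset\Delta_0^+$ below holds for every $\Sigma\subset\Delta^+$ when no
entry of $A$ equals $-1$.

\subsubsection{}\label{tensor}
\begin{theorem}
Let $\Sigma\subset\Delta_0^+$ be a finite $\pi$-system and let $\mu$ be $\Sigma$-dominant. Then, as
$\lieg_\Sigma$-modules,
$$L_\Sigma(\mu)\otimes L(\lambda)\simeq\bigoplus_\pi L_\Sigma(\mu+\eta_\pi^\Sigma(1)),$$
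where the sum is over those $\pi\in\bbB$ for which $\beta^\vee(\mu+\eta^\Sigma_\pi(t))>-1$ for all
$\beta\in\Sigma$ and all $t\in[0,1]$.
\end{theorem}

\begin{proof}
Take $m_\beta=\beta^\vee(\mu)+1$, so that the index set is $\bbB^{\Sigma,m}$. For $\pi$ in this set the weight
$\mu+\eta_\pi^\Sigma(1)$ is $\Sigma$-dominant, since $\eta_\pi^\Sigma(1)\in P$. Multiply the identity of
Proposition \ref{identity} by $e^\mu/N_{\bf 1}(0)$ and apply Lemma \ref{modules}.
\end{proof}

\noindent{\bf Remark.} If $\Sigma=\Pi$, then no node is open and $\eta^\Sigma_\pi=\pi$. In view of
\ref{minima}, the theorem becomes Littelmann's Littlewood-Richardson rule.

\subsubsection{}\label{branching}
For branching alone, the trajectories can be chosen independently of the subalgebra. Put
$\hat\pi=\eta_\pi^{\emptyset}$.

\begin{theorem}
Let $\Sigma\subset\Delta_0^+$ be any $\pi$-system and let $\nu\in P$. The space of vectors of weight $\nu$ in
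$L(\lambda)$ which are killed by all the $e_\beta$, $\beta\in\Sigma$, has dimension
$$\#\{\pi\in\bbB\,|\,\hat\pi(1)=\nu,\ \beta^\vee(\hat\pi(t))>-1
\mbox{ for all }\beta\in\Sigma,\ t\in[0,1]\}.$$
For finite $\Sigma$ this is the multiplicity of $L_\Sigma(\nu)$ in $L(\lambda)$.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is finite. The constructions of $\hat\pi$ and of $\eta_\pi^\Sigma$ agree as long as no
$\beta^\vee$ with $\beta\in\Sigma$ has taken the value $-1$. So if either trajectory satisfies the stated
inequalities, then the two coincide. Now apply Theorem \ref{tensor} with $\mu=0$.

In general, the weight space is finite dimensional. By Corollary \ref{conservation}, only finitely many $\pi$
have $\hat\pi(1)=\nu$. Hence neither side changes when $\Sigma$ is replaced by a sufficiently large finite
subset.
\end{proof}

\subsection{Affine $\liesl_2$}\label{affine}
Take $I=\{0,1\}$ with $a_{01}=a_{10}=-2$, and put $\delta=\alpha_0+\alpha_1$. Both nodes are thick.

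\subsubsection{}
For a positive integer $d$, the set $\Sigma=\{\alpha_1,\,d\delta-\alpha_1\}$ is a $\pi$-system, and
$\lieg_\Sigma$ is the winding subalgebra of degree $d$. Theorem \ref{branching} gives its branching functions
for all $d$ and all $\lambda$.

\subsubsection{}
Choose $\rho$ with $\rho_0=\rho_1=1$. Let $\mu$ be an admissible weight in the sense of Kac and Wakimoto, and
let $\Sigma$ be the set of simple roots of its integral root system. Then $\Sigma$ is obtuse and the numbers
$m_\beta=\beta^\vee(\mu+\rho)$ are positive integers.

Let $\kappa\in P$ satisfy $\beta^\vee(\kappa)+m_\beta>0$ for $\beta\in\Sigma$. Then $\mu+\kappa$ is admissible,
with the same $\Sigma$, and the character formula of \cite{KW1} reads
$$\ch L(\mu+\kappa)=e^{\mu+\rho}N_m(\kappa)\Big/\sum_{w\in W}\sgn(w)e^{w\rho}.$$
Thus Proposition \ref{identity} gives a positive formula for all the coset branching functions at fractional
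level.

\begin{corollary}
One has $\ch L(\mu)\,\ch L(\lambda)=\sum_\pi\ch L(\mu+\eta^\Sigma_\pi(1))$, where the sum is over those
$\pi\in\bbB$ for which $\beta^\vee(\mu+\rho+\eta_\pi^\Sigma(t))>0$ for all $\beta\in\Sigma$ and all
$t\in[0,1]$.
\end{corollary}

\subsection{Two examples}

\subsubsection{}
In affine $\liesl_2$ take $(\lambda_0,\lambda_1)=(1,0)$ and $\Sigma=\{\alpha_1,\beta\}$, where
$\beta=s_0\alpha_1=2\delta-\alpha_1$. The first four elements of $W\lambda$ are
$$\tau^0=\lambda,\quad\tau^1=\lambda-\alpha_0,\quad\tau^2=\lambda-\alpha_0-2\alpha_1,\quad
\tau^3=\lambda-4\alpha_0-2\alpha_1 .$$
Their values on $(\alpha_0^\vee,\alpha_1^\vee)$ are $(1,0)$, $(-1,2)$, $(3,-2)$ and $(-3,4)$.

The straight paths in the directions $\tau^0$ and $\tau^1$ give the components $L_\Sigma(\lambda)$ and
$L_\Sigma(\lambda-\alpha_0)$. Both paths with initial direction $\tau^2$ are rejected at time $1/2$. There are
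four paths with initial direction $\tau^3$, and all of them rebound at time $1/3$. We list them by their
directions and bending times.
$$
\begin{array}{l|l|l|l}
\pi&\lambda-\pi(1)&\lambda-\hat\pi(1)&\\ \hline
(\tau^3)&4\alpha_0+2\alpha_1&2\alpha_0+2\alpha_1&\mbox{counted}\\
(\tau^3,\tau^2;\,2/3)&3\alpha_0+2\alpha_1&3\alpha_0+2\alpha_1&\mbox{counted}\\
(\tau^3,\tau^2;\,1/3)&2\alpha_0+2\alpha_1&4\alpha_0+2\alpha_1&\beta^\vee(\hat\pi(1/2))=-1\\
(\tau^3,\tau^2,\tau^1;\,1/3,1/2)&2\alpha_0+\alpha_1&2\alpha_0+\alpha_1&\beta^\vee(\hat\pi(1/2))=-1
\end{array}
$$
The transform permutes the endpoints, as Lemma \ref{local} requires. The last two trajectories cancel. The
first two give the components $L_\Sigma(\lambda-2\delta)$ and $L_\Sigma(\lambda-\alpha_0-2\delta)$.

\subsubsection{}\label{failure}
One cannot simply allow rebounds at all nodes. Take $\lieg=\liesl_3$, $\lambda=\alpha_1+\alpha_2$ and
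$\Sigma=\{\alpha_1+\alpha_2\}$. For $i=1,2$ the straight path in the direction $-\alpha_i$ would rebound at
time $1/2$ and return to the origin. The coroot $(\alpha_1+\alpha_2)^\vee$ would stay $\geq-1/2$ along both
trajectories, so both would be counted. Yet $L_\Sigma(0)$ occurs just once in the adjoint module. A rule for
matrices with entries $-1$ and arbitrary $\Sigma$ needs some further idea.

\begin{thebibliography}{CRRRV}

\bibitem[BMSW]{BMSW} A. Berkovich, B. M. McCoy, A. Schilling and S. O. Warnaar, Bailey flows and Bose-Fermi
identities for the conformal coset models $(A_1^{(1)})_N\times(A_1^{(1)})_{N'}/(A_1^{(1)})_{N+N'}$, Nuclear
Phys. B 499 (1997).

\bibitem[BBO]{BBO} P. Biane, P. Bougerol and N. O'Connell, Littelmann paths and Brownian paths, Duke Math. J.
130 (2005).

\bibitem[CRRRV]{CRRRV} L. Carbone, K. N. Raghavan, B. Ransingh, K. Roy and S. Viswanath, $\pi$-systems of
symmetrizable Kac-Moody algebras, Lett. Math. Phys. 111 (2021).

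\bibitem[F]{F} J. Fei, Symmetric branching via Laurent phenomenon algebras, arXiv:2609.32425.

\bibitem[FN]{FN} A. J. Feingold and H. Nicolai, Subalgebras of hyperbolic Kac-Moody algebras, Contemp. Math.
343 (2004).

\bibitem[FB]{FB} P. J. Forrester and R. J. Baxter, Further exact solutions of the eight-vertex SOS model and
generalizations of the Rogers-Ramanujan identities, J. Statist. Phys. 38 (1985).

\bibitem[GZ]{GZ} I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, Proc. Amer. Math. Soc. 115
(1992).

\bibitem[HKV]{HKV} I. Habib, D. Kus and R. Venkatesh, Root generated subalgebras of symmetrizable Kac-Moody
algebras, preprint (2023).

\bibitem[K]{K} V. G. Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.

\bibitem[KW1]{KW1} V. G. Kac and M. Wakimoto, Modular invariant representations of infinite-dimensional Lie
algebras and superalgebras, Proc. Nat. Acad. Sci. U.S.A. 85 (1988).

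\bibitem[KW2]{KW2} V. G. Kac and M. Wakimoto, Branching functions for winding subalgebras and tensor products,
Acta Appl. Math. 21 (1990).

\bibitem[L1]{L1} P. Littelmann, A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras, Invent.
Math. 116 (1994).

\bibitem[L2]{L2} P. Littelmann, Paths and root operators in representation theory, Ann. of Math. 142 (1995).

\bibitem[Na]{Na} S. Naito, On regular subalgebras of Kac-Moody algebras and their associated invariant forms.
Symmetrizable case, J. Math. Soc. Japan 44 (1992).

\bibitem[N1]{N1} K. Nguyen Duc, Branching rules for winding subalgebras of the affine Kac-Moody algebras
$A_1^{(1)}$ and $A_2^{(2)}$, arXiv:1911.03316.

\bibitem[N2]{N2} K. Nguyen Duc, Branching rule on winding subalgebras of affine Kac-Moody algebras,
arXiv:2507.04145.

\bibitem[ST]{ST} B. Schumann and J. Torres, A non-Levi branching rule in terms of Littelmann paths,
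arXiv:1607.08225.

\end{thebibliography}

\end{document}
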